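\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Scanning electron microscopy of Rydberg-excited atoms on the beam-shifted resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the ion signal of an atom that is coupled to a Rydberg state by a laser while it is probed with a focused electron beam. Besides broadening the line, the beam shifts it to the red, and the shift is the larger effect. We prove that randomly arriving electrons cannot enhance the laser-induced ion rate by more than $1+4I/(e\gamma_0)$, where $I$ is the current and $\gamma_0$ the ionization rate without the beam. Excitation on the shifted resonance reaches this limit asymptotically, while broadening alone does not. For the beam and the state used by Manthey \emph{et al.}, who reported an enhancement of $0.9\times10^4$, we predict $2\times10^6$, with a lower bound of $1.5\times10^6$ that includes all Rydberg levels of the single-atom model. To leading order, the signal comes from a spot 70\,nm wide, smaller than both the 170\,nm beam and the Rydberg orbit.
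\end{abstract}

\section*{Introduction}

Experiments on interacting Rydberg atoms increasingly rely on spatial resolution. Excitations have been located in optical lattices \cite{Schauss} and by ion imaging \cite{Schwarzkopf}, and pulsed ion microscopy now resolves about 200\,nm \cite{Veit}. Scanning electron microscopy resolves about 150\,nm in ground state gases \cite{Gericke}, but its signal is limited by the small cross section for impact ionization.

Manthey \emph{et al.} \cite{Manthey} combined this microscope with off-resonant excitation of rubidium to $38P_{3/2}$. They reported that the electron beam (EB) raises the laser-induced ion rate per atom by a factor $0.9\times10^4$, which doubles the signal of the microscope. They attributed this to line broadening by $l$-changing collisions, and the review \cite{Santra} uses the same description. Later theory has treated transitions driven by modulated beams \cite{Raetzel}, multipolar Rydberg transitions induced by single electrons and electron trains \cite{Synanidis}, and the phases that a passing charge imprints on Rydberg atoms \cite{Kawasaki} or trapped ions \cite{Pescoller}. Rydberg Stark shifts have been used to profile macroscopic beams \cite{Behary}. To our knowledge, the largest possible enhancement and the point spread function of the Rydberg signal have not been determined.

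Here we obtain both. The key is that the EB is as narrow as the Rydberg orbit, so that the core and the Rydberg electron sit at different potentials. The resulting shift is of first order in the coupling $\eta=e^2/(4\pi\varepsilon_0\hbar v)$ of an electron of velocity $v$, while the width is of second order. Our ingredients have a long history. Widths and shifts follow from the elastic scattering amplitude in impact theory \cite{Baranger}. The red shift caused by penetrating electrons is known in plasmas as the polarization shift \cite{Nguyen,Griem}. Locating atoms by a position-dependent resonance is the principle of resonance imaging \cite{Gardner}.

We begin with the model and with the shift and the width of the line. Next we derive a general upper limit for the enhancement. We then bound the rate of an atom on the beam axis for the parameters of \cite{Manthey}. Finally we show that the limit is sharp and derive the point spread function. All new results are theoretical and concern independent atoms.

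\section*{Theoretical setup}

We set $\hbar=1$. Electrons travel along $z$ and arrive as a Poisson process of rate $\nu=I/e$. Their transverse positions follow a Gaussian of standard deviation $\sigma$ in each direction. The atom is at the transverse position $\bm R$ relative to the beam axis. Let $\bm b$ and $\bm\rho$ be the transverse positions of a beam electron and of the Rydberg electron relative to the core. Integrating the Coulomb interaction with both charges along the trajectory gives the eikonal collision operator \cite{Glauber}
\begin{equation}
U_{\bm b}=e^{2i\eta\phi},\qquad \phi=\ln\frac{|\bm b-\bm\rho|}{|\bm b|}.
\label{eq:kick}
\end{equation}
A bar denotes the average over $\bm b$, and we write $u(\bm\rho)=\overline{U_{\bm b}}$, so that $|u|\le1$.

For numerical values we use the parameters of \cite{Manthey}: 6\,keV, 25\,nA and a full width at half maximum (FWHM) of 170\,nm. They give
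\begin{equation}
\eta=0.0480,\qquad \nu=1.56\times10^{11}\,{\rm s^{-1}},\qquad \sigma=72.2\,{\rm nm}.
\end{equation}
The electrons are on average 0.3\,mm apart and pass one at a time. A collision is sudden for $b\ll v/\omega\approx50\,\mu$m, where $\omega\approx2\pi\times150$\,GHz is the orbital frequency. Both conditions for (\ref{eq:kick}) are thus met.

A circularly polarized laser with Rabi frequency $\Omega$ and detuning $\Delta$ couples the spin-polarized ground state $|g\rangle$ to $|r\rangle=|nP_{3/2},m_j=3/2\rangle$, quantized along $z$. The ground state has a $10^5$ times smaller mean square radius, so we treat it as a separate state on which $U_{\bm b}=1$. Its direct ionization is an independent channel with the measured rate $\Gamma_{EB}=2.6\times10^3\,{\rm s^{-1}}$ \cite{Manthey}.

The excited electron has the Hamiltonian $H$, which includes all levels, the fine structure and the continuum, with $H|r\rangle=0$. Excited atoms are ionized at the rate $\gamma_0$, for which we take the value $5\times10^4\,{\rm s^{-1}}$ fitted in \cite{Manthey}. As in that work, every atom that is lost from $|g\rangle$ counts as an ion. With $\Pi$ the projector on the excited states, the density matrix obeys
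\begin{equation}
\dot\varrho=-i\Big[H-\Delta\Pi+\frac\Omega2\big(|r\rangle\langle g|+|g\rangle\langle r|\big),\varrho\Big]-\frac{\gamma_0}{2}\{\Pi,\varrho\}+\nu\Big(\overline{U_{\bm b}\varrho U_{\bm b}^\dagger}-\varrho\Big).
\end{equation}
For the optical coherence $|\chi\rangle=\Pi\varrho|g\rangle$ this gives
\[
\partial_t|\chi\rangle=-A|\chi\rangle-\tfrac i2\Omega(\varrho_{gg}-\Pi\varrho\Pi)|r\rangle,\qquad \dot\varrho_{gg}=\Omega\,{\rm Im}\langle r|\chi\rangle,
\]
with the operator $A$ defined below. For weak driving we drop $\Pi\varrho\Pi$ and insert the stationary coherence. The ion rate per atom is then
\begin{equation}
\Gamma(\bm R)=\frac{\Omega^2}{2}\,{\rm Re}\,\langle r|A^{-1}|r\rangle,\qquad A=\frac{\gamma_0}{2}+i(H-\Delta)+\nu(1-u).
\label{eq:rate}
\end{equation}
Without the EB it equals $\Gamma_{UV}=\Omega^2\gamma_0/(4\Delta^2+\gamma_0^2)$. The enhancement is $\mathcal E=\Gamma/\Gamma_{UV}$, taken at equal detuning. The ratio quoted in \cite{Manthey} corresponds to $\mathcal E-1$.

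We control the other levels by projection. Let $P$ project on the level of $|r\rangle$, let $Q=\Pi-P$, and let $G>|\Delta|$ be the distance to the rest of the spectrum of $H$. Block inversion gives $PA^{-1}P=A_P^{-1}$ with
\begin{equation}
A_P=\frac{\gamma_0}{2}-i\Delta+\nu P(1-u)P-\Sigma,\qquad \Sigma=\nu^2PuQ\,(QAQ)^{-1}QuP .
\label{eq:AP}
\end{equation}
On the range of $Q$, the spectrum of the normal operator $\gamma_0/2+\nu+i(H-\Delta)$ has modulus at least $[\nu^2+(G-|\Delta|)^2]^{1/2}$. The remaining term $\nu QuQ$ has norm at most $\nu$. Hence
\begin{equation}
\|\Sigma\|\le\frac{\nu^2\,\|QuP\|\,\|Qu^\dagger P\|}{D},\qquad D=\sqrt{\nu^2+(G-|\Delta|)^2}-\nu .
\label{eq:Sigma}
\end{equation}
This bound does not require $\nu\ll G$. It also holds within any subspace that is invariant under $H$ and $u$, with the gap of that subspace.

\section*{Shift and width of the Rydberg line}

For an atom on the axis, $u$ depends only on $|\bm\rho|$ and conserves $m_j$ and parity. We can then take $P=|r\rangle\langle r|$. Writing $\langle\cdot\rangle$ for the expectation value in $|r\rangle$, we have
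\begin{equation}
A_P=\frac{\gamma_0+\gamma}{2}+i(\delta-\Delta)-\Sigma,\qquad \delta=-\nu\big\langle\overline{\sin2\eta\phi}\big\rangle,\qquad \gamma=2\nu\big\langle\overline{1-\cos2\eta\phi}\big\rangle .
\label{eq:axis}
\end{equation}
To leading order the shift and the width are
\begin{equation}
\delta=-2\eta\nu M_1,\qquad\gamma=4\eta^2\nu M_2,\qquad M_p=\big\langle\overline{\phi^p}\big\rangle .
\label{eq:leading}
\end{equation}
The line shape used in \cite{Manthey} corresponds to setting $\delta=\Sigma=0$.

To evaluate the moments, put $x=\rho^2/2\sigma^2$ and $t=b^2/2\sigma^2$, where $t$ has the density $e^{-t}$. Then
\begin{equation}
\phi=\ell+\ln|1-\zeta|,\qquad \ell=\tfrac12\max\{0,\ln(x/t)\},\qquad|\zeta|^2=\min\{x/t,t/x\},
\label{eq:split}
\end{equation}
and the phase of $\zeta$ is uniform. The Fourier series of $\ln|1-\zeta|$ shows that it has mean zero and mean square $\frac12{\rm Li}_2(|\zeta|^2)$. It follows that
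\begin{equation}
\overline\phi=\frac12\int_0^x\frac{1-e^{-t}}{t}\,dt,\qquad \overline{\phi^2}=\int_0^\infty e^{-t}F(t/x)\,dt,
\label{eq:phibar}
\end{equation}
where $F(y)=\frac14\ln^2y+\frac12{\rm Li}_2(y)$ for $y<1$ and $F(y)=\frac12{\rm Li}_2(1/y)$ for $y>1$.

For $0<{\rm Re}\,s<1$ the Mellin transform of $F$ is
\[
\tilde F(s)=\frac1{2s^3}+\sum_{j\ge1}\frac1{j(j^2-s^2)},\qquad\mbox{and}\qquad \overline{\phi^2}=\int\frac{ds}{2\pi i}\,\tilde F(s)\,(-s)!\;x^s .
\]
Near a positive integer $k$, partial fractions give $\tilde F(s)=[2k^2(k-s)]^{-1}+(2/k-\mathcal H_k)/k^2+O(k-s)$, where $\mathcal H_k$ is the harmonic number. We sum the residues of the double poles at $s=k$ and average over $|r\rangle$. With $\mu_k=\langle x^k\rangle$, $\lambda_k=\partial_k\ln\mu_k$ and Euler's constant $\gamma_E$, the result is
\begin{equation}
M_1=\sum_{k\ge1}\frac{(-1)^{k-1}\mu_k}{2k\,k!},\qquad M_2=\sum_{k\ge1}\frac{(-1)^{k-1}\mu_k}{2k\,k!}\Big(\frac3k-\mathcal H_k-\gamma_E-\lambda_k\Big).
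\label{eq:series}
\end{equation}
We will also need $C=\langle1-e^{-x}\rangle=\sum_{k\ge1}(-1)^{k-1}\mu_k/k!$.

For the radial distribution we use the large-$n$ Kepler form. The radius is $n_*^2a_0(1-\cos\alpha)$, with weight $(1-\cos\alpha)\,d\alpha/\pi$ on $[0,\pi]$. The angular density of $|r\rangle$ is $3\sin^2\theta/8\pi$. Together they give
\begin{equation}
\mu_k=\frac32\,(4x_0)^k\,\frac{(2k+\frac12)!\,(k+1)!}{(2k+1)!\,(k+\frac32)!},\qquad x_0=\frac{(n_*^2a_0)^2}{2\sigma^2}.
\label{eq:mu}
\end{equation}
For $38P_{3/2}$ one has $n_*=35.36$ \cite{Li} and $x_0=0.420$. The terms in table \ref{tab:mu} yield
\begin{equation}
M_1=0.328,\qquad M_2=0.634,\qquad C=0.513 .
\end{equation}
Therefore $\delta=-4.91\times10^9\,{\rm s^{-1}}=-2\pi\times0.78$\,GHz and $\gamma=9.1\times10^8\,{\rm s^{-1}}$. The line is displaced by more than five times its full width.

\begin{table}[h]
\caption{Moments (\ref{eq:mu}) for $x_0=0.420$. Higher terms change $M_1$, $M_2$ and $C$ by less than $2\times10^{-4}$.}
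\label{tab:mu}
\centering
\begin{tabular}{cccccccc}
\br
$k$&1&2&3&4&5&6&7\\
\mr
$\mu_k$&0.840&0.953&1.211&1.637&2.303&3.327&4.903\\
$\lambda_k$&0.033&0.196&0.276&0.324&0.356&0.379&0.396\\
\br
\end{tabular}
\end{table}

\section*{Upper limit of the enhancement}

For every detuning, position, beam profile and level structure, the rate (\ref{eq:rate}) satisfies
\begin{equation}
\mathcal E\le1+\frac{4\nu}{\gamma_0}.
\label{eq:limit}
\end{equation}
For the parameters above the limit is $1.25\times10^7$.

The proof uses only $H|r\rangle=0$ and $\|u\|\le1$, so it applies to any unitary collision operator. Define $|\psi\rangle=A^{-1}|r\rangle$, $|w\rangle=(1-u)|\psi\rangle$, $f=\langle r|\psi\rangle$ and $z=\gamma_0/2-i\Delta$. Projecting $A|\psi\rangle=|r\rangle$ on $|r\rangle$ gives $\nu\langle r|w\rangle=1-zf$. The inequality $\|\psi-w\|\le\|\psi\|$ gives $2\,{\rm Re}\langle w|\psi\rangle\ge\|w\|^2$. Hence
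\begin{equation}
{\rm Re}f={\rm Re}\langle A\psi|\psi\rangle=\frac{\gamma_0}{2}\|\psi\|^2+\nu\,{\rm Re}\langle w|\psi\rangle\ge\frac{\gamma_0}{2}|f|^2+\frac{|1-zf|^2}{2\nu}.
\end{equation}
With $N=|z|^2+\nu\gamma_0$, completing the square turns this into $|Nf-z^*-\nu|\le\nu$. Thus ${\rm Re}f\le(\gamma_0/2+2\nu)/N$. Dividing by the value $\gamma_0/2|z|^2$ without the EB proves (\ref{eq:limit}).

Broadening alone stays far below this limit. With $\delta=\Sigma=0$, equation (\ref{eq:axis}) gives, at every detuning,
\begin{equation}
\mathcal E\le1+\frac\gamma{\gamma_0}\le1+\eta^2M_2\,\frac{4\nu}{\gamma_0}.
\label{eq:broad}
\end{equation}
A larger detuning therefore cannot substitute for the shift.

\section*{Spectroscopy of an atom on the beam axis}

We now tune the laser to $\Delta=\delta$. Neglecting $\Sigma$ and $\gamma_0/\gamma$ in (\ref{eq:axis}), we find
\begin{equation}
\Gamma(0)=\frac{\Omega^2}{\gamma},\qquad\mathcal E=\frac{4\delta^2}{\gamma\gamma_0}=\frac{M_1^2}{M_2}\,\frac{4\nu}{\gamma_0}=2.1\times10^6 .
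\label{eq:peak}
\end{equation}
The factor $\eta^2$ of (\ref{eq:broad}) has disappeared. Since $\nu$ is comparable to the level spacings, the neglected terms need to be controlled. We show that the full expression (\ref{eq:rate}), with the moments (\ref{eq:mu}), obeys
\begin{equation}
1.5\times10^6<\mathcal E<3.4\times10^6 .
\label{eq:bounds}
\end{equation}

We first bound the higher orders in $\eta$. Using $e^{-t}\le1$ in (\ref{eq:split}) gives $\overline{\ell^p}\le x\,p!/2^p$. The function $\ln^4|1-\zeta|$ is subharmonic, so its angular mean is largest for $|\zeta|=1$. There it equals $19\pi^4/240$, as follows by expanding in $s$ the mean $(2s)!/(s!)^2$ of $|1-\zeta|^{2s}$. Minkowski's inequality then gives
\begin{equation}
M_4\le\Big[(3\mu_1/2)^{1/4}+(19\pi^4/240)^{1/4}\Big]^4<56 .
\end{equation}
We combine this with $|\sin y-y|\le|y|^3/6$, with $0\le y^2/2-(1-\cos y)\le y^4/24$ and with $\langle\overline{|\phi|^3}\rangle\le(M_2M_4)^{1/2}$. The exact $\delta$ is then within 3\% of (\ref{eq:leading}), and the exact $\gamma$ is at most 7\% below it. For the half width $h=(\gamma_0+\gamma)/2$ and the shift we obtain
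\begin{equation}
4.2\times10^8\,{\rm s^{-1}}<h<4.6\times10^8\,{\rm s^{-1}},\qquad 4.76\times10^9\,{\rm s^{-1}}<|\delta|<5.06\times10^9\,{\rm s^{-1}} .
\end{equation}

We next bound $\Sigma$. Only states of odd parity with $m_j=3/2$ contribute. The closest belong to the $n=35$ manifold, so that $G\ge2\pi\times54$\,GHz and $D>2.1\times10^{11}\,{\rm s^{-1}}$. Both norms in (\ref{eq:Sigma}) equal the standard deviation of $u$ in $|r\rangle$. To estimate it we use three facts:
\[
|u-1-2i\eta\overline\phi|\le2\eta^2\overline{\phi^2},\qquad 0\le\partial_x\overline\phi\le\frac12,\qquad\overline{\phi^2}\le\frac x2+\frac{\pi^2}{12}.
\]
They imply
\begin{equation}
\|QuP\|\le\eta\sqrt{\mu_2-\mu_1^2}+2\eta^2\Big(\frac{\sqrt{\mu_2}}2+\frac{\pi^2}{12}\Big)<0.63\,\eta ,
\end{equation}
and hence $|\Sigma|<1.1\times10^8\,{\rm s^{-1}}<h$. For $|\Sigma|<h$ the real part of $(h-\Sigma)^{-1}$ lies between $(h+|\Sigma|)^{-1}$ and $(h-|\Sigma|)^{-1}$. Inserting this into $\mathcal E=(2\delta^2/\gamma_0+\gamma_0/2)\,{\rm Re}\,(h-\Sigma)^{-1}$ proves (\ref{eq:bounds}).

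The same bounds apply at the settings of \cite{Manthey}, $\Delta=+2\pi\times10$\,MHz and $\Omega=2\pi\times90$\,kHz. There they give
\begin{equation}
\Gamma(0)\le\frac{\Omega^2}{2}\,\frac{h+|\Sigma|}{(|\Delta-\delta|-|\Sigma|)^2}<5\,{\rm s^{-1}} .
\end{equation}
The rate assigned in \cite{Manthey} to each atom inside the EB is $2.7\times10^3\,{\rm s^{-1}}$. In our model, atoms on the axis are too far from resonance to supply it. We return to the origin of that signal below.

\section*{Electron microscopy on the shifted resonance}

The shift is largest on the axis, so a laser tuned to it selects a small spot. We make this precise for $\eta\to0$ at fixed $n$, $\sigma$ and $\nu$, with $\gamma_0/\eta^2\nu\to0$. Let $V_{\bm R}(\bm\rho)=\overline\phi$ for an atom at $\bm R$, and choose
\[
\Delta=-2\eta\nu M_1+\Delta_2,\qquad\Delta_2=-4\eta^2\nu^2\langle V_0\,QH^{-1}Q\,V_0\rangle ,
\]
where $\Delta_2$ is the second-order shift on the axis. We show that, at fixed $R/R_0$,
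\begin{equation}
\Gamma(\bm R)=\frac{\Omega^2}{4\eta^2\nu M_2}\,\frac{1+o(1)}{1+(R/R_0)^4},\qquad R_0=2\sigma\sqrt{\frac{\eta M_2}{C}} .
\label{eq:psf}
\end{equation}
We also show that this spot carries the signal. In a uniform sample of radius $L\gg\sigma$, and apart from a background of order $\Gamma_{UV}$, the fraction of ions produced at $R>KR_0$ is
\begin{equation}
O\big(K^{-2}+\eta\ln(L/\sigma)\big).
\label{eq:fraction}
\end{equation}
Constants in the order symbols may depend on $n$, $\sigma$ and $\nu$.

Off the axis, $P$ projects on all four $nP_{3/2}$ states, and $G$ is the fine structure splitting. The mean logarithmic potential of the beam has the Fourier representation
\[
V_{\bm R}(\bm\rho)=\int\frac{d^2k}{2\pi k^2}\,e^{-\sigma^2k^2/2}\big[\cos\bm k\!\cdot\!\bm R-\cos\bm k\!\cdot\!(\bm R+\bm\rho)\big].
\]
Terms odd in $\bm\rho$ vanish between states of equal parity. The matrix $\Phi(\bm R)=PV_{\bm R}P$ therefore obeys
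\begin{equation}
\Phi(0)-\Phi(\bm R)=\int\frac{d^2k}{2\pi k^2}\,e^{-\sigma^2k^2/2}\,(1-\cos\bm k\!\cdot\!\bm R)\;P(1-\cos\bm k\!\cdot\!\bm\rho)P .
\label{eq:Phi}
\end{equation}
The last factor is positive definite for $\bm k\ne0$. Keeping only $1<\sigma k<2$ bounds (\ref{eq:Phi}) from below by $c\min(R^2/\sigma^2,1)$ with some $c>0$.

The matrix $\Phi(0)$ is diagonal in $m_j$. Its eigenvalue for $m_j=\pm3/2$ is $M_1$. The eigenvalue for $m_j=\pm1/2$ is strictly smaller, because $V_0$ increases with $\sin\theta$ and the ratio of the angular densities, $(1+3\cos^2\theta)/3\sin^2\theta$, decreases with $\sin\theta$. Thus
\begin{equation}
M_1-\Phi(\bm R)\ge c\min(R^2/\sigma^2,1).
\label{eq:unique}
\end{equation}
At first order, no sublevel is resonant anywhere except on the axis. Expanding (\ref{eq:Phi}) in $\bm R$ and using the axial symmetry of $|r\rangle$ gives
\begin{equation}
\langle\Phi(\bm R)\rangle=M_1-\frac{CR^2}{4\sigma^2}+O(R^4).
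\label{eq:curv}
\end{equation}

Next we bound the moments of $\phi$. For $b>2\rho$ we have $|\phi|\le2\rho/b$, while the integral of $|\phi|^p$ over $b<2\rho$ is a constant times $\rho^2$. The bound states decay exponentially. All moments are therefore bounded uniformly in $\bm R$, and $P\overline{\phi^2}P=O(\sigma^2/R^2)$ at large $R$. Since $|1-u|^2\le4\eta^2\overline{\phi^2}$, equations (\ref{eq:AP}) and (\ref{eq:Sigma}) give, uniformly in $\bm R$,
\begin{equation}
A_P=2i\eta\nu\,[M_1-\Phi(\bm R)]+O(\eta^2),\qquad\|{\rm Re}\,A_P\|\le\frac{\gamma_0}2+O\big(\eta^2\min(1,\sigma^2/R^2)\big).
\label{eq:uniform}
\end{equation}

Now let $R=O(\sqrt\eta\,\sigma)$. The $m_j=\pm1/2$ block of $A_P$ is of order $\eta$, and all other entries are $O(\eta^2)$. Eliminating that block changes the rest by $O(\eta^3)$. The terms of order $\eta^2$ change $m_j$ by at most two, so they do not connect $m_j=3/2$ with $-3/2$.

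In $\Sigma$ we have $(u-1)P/\eta\to2iV_0P$, and the uniformly bounded operator $(QAQ)^{-1}$ converges strongly to $(iQHQ)^{-1}$. Hence $\langle\Sigma\rangle=-i\Delta_2+o(\eta^2)$, which cancels the contribution of $\Delta_2$ to the detuning. With (\ref{eq:curv}) we are left with
\begin{equation}
\langle A_P^{-1}\rangle^{-1}=2\eta^2\nu M_2+i\eta\nu\,\frac{CR^2}{2\sigma^2}+o(\eta^2),
\end{equation}
which proves (\ref{eq:psf}). The integral of this profile over the plane is $\pi^2\Omega^2\sigma^2/(2\eta\nu C)$.

For $R>KR_0$ with $K$ large, (\ref{eq:unique}) and (\ref{eq:uniform}) give $\|A_P^{-1}\|^{-1}\ge c\eta\nu\min(R^2/\sigma^2,1)$. Moreover, $\Gamma\le\frac12\Omega^2\|A_P^{-1}\|^2\|{\rm Re}\,A_P\|$. The rate is therefore $O(\Omega^2\sigma^4/\nu R^4)$ for $R<\sigma$ and $O(\Gamma_{UV}+\Omega^2\sigma^2/\nu R^2)$ for $R>\sigma$. Integrating and dividing by the weight of the spot proves (\ref{eq:fraction}).

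Equation (\ref{eq:psf}) also shows that the limit (\ref{eq:limit}) is sharp. On the axis it gives $\mathcal E\gamma_0/4\nu\to M_1^2/M_2$ in the full model. For $\sigma\to0$, equation (\ref{eq:split}) shows that $\phi-\ln(\rho/b)$ has a bounded mean square. The mean of $\ln(\rho/b)$ diverges, while its variance is independent of $\sigma$. Thus $M_1^2/M_2\to1$, and the constant 4 in (\ref{eq:limit}) cannot be lowered.

For the beam of \cite{Manthey}, equation (\ref{eq:psf}) gives a FWHM of
\begin{equation}
2R_0=70\,{\rm nm},
\end{equation}
compared with 170\,nm for the EB and $4n_*^2a_0=265$\,nm for the diameter of the orbit. This is a leading-order value. Unlike (\ref{eq:bounds}), it does not come with an explicit error bound at $\eta=0.048$.

Far from the beam, $\phi\simeq-\bm\rho\cdot\bm b/b^2$, and distant collisions leave a halo
\begin{equation}
\Gamma-\Gamma_{UV}\simeq\frac{\Omega^2}{4\Delta^2}\,\frac{2\eta^2\nu\langle\rho^2\rangle}{R^2}.
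\label{eq:halo}
\end{equation}
To logarithmic accuracy, its weight relative to the spot is $\eta C\mu_1\ln(L/\sigma)/\pi M_1^2$. This is about one quarter for $L=5\,\mu$m.

The halo also offers an explanation of the signal observed in \cite{Manthey}. That signal was normalized to the atoms in a cylinder of radius $r_c=170$\,nm. Integrating (\ref{eq:halo}) and normalizing in the same way gives an apparent enhancement of $4\eta^2\nu\langle\rho^2\rangle/(r_c^2\gamma_0)\approx9\times10^3$ times a logarithm of order unity. We regard this only as an order-of-magnitude check, because quadrupole splittings and interactions between atoms matter at so small a detuning.

The laser of \cite{Manthey} is sufficient to exploit the shifted resonance. Scaling its Rabi frequency from 7\,mW in a $700\,\mu$m waist to the quoted 700\,mW in a $100\,\mu$m waist gives $\Omega=2\pi\times6.3$\,MHz, for which $\Omega^2/\gamma^2\approx2\times10^{-3}$. An atom on the axis is then excited at $1.7\times10^6\,{\rm s^{-1}}$, and a field pulse after each dwell time can convert the excitations into ions. The laser-induced background stays below one ion per atom and second. Table \ref{tab:summary} collects these results.

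\begin{table}[h]
\caption{Comparison for the same electron beam and Rydberg level.}
\label{tab:summary}
\centering
\begin{tabular}{lcc}
\br
&Reported in \cite{Manthey}&Predicted here\\
\mr
Detuning $\Delta/2\pi$&$+10$\,MHz&$-0.78$\,GHz\\
Enhancement over the laser alone&$0.9\times10^4$&$2.1\times10^6$\\
Background $\Gamma_{UV}$&$0.3\,{\rm s^{-1}}$&$0.8\,{\rm s^{-1}}$\\
Rate per atom relative to $\Gamma_{EB}$&2&$\approx650$\\
FWHM&170\,nm (beam)&70\,nm (spot)\\
\br
\end{tabular}
\end{table}

\section*{Outlook}

We have determined the largest enhancement of Rydberg excitation that a Poissonian electron beam can produce, and shown that it is approached on the resonance shifted by the beam's own charge. For an existing apparatus the predicted enhancement is about 200 times the reported one. The spot is less than half as wide as the resolution demonstrated with electron \cite{Gericke} and ion \cite{Veit} microscopy of cold gases. Optical super-resolution methods resolve finer structures along one direction in lattices of ground state atoms \cite{McDonald,Subhankar}, and we do not claim to surpass them.

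These predictions await an experiment. A direct test is to park the EB on a dilute cloud and scan the laser to the red. The beam-induced spectrum should extend to an edge near $-0.8$\,GHz, whose position is proportional to the current. For imaging, the current density at the atoms must be constant to a fraction of $\gamma/2|\delta|\approx9\%$, both in time and along the line of sight.

We have assumed that $\gamma_0$ keeps its measured value at this detuning. In a dense condensate, molecular resonances \cite{Bendkowsky} and density shifts \cite{Balewski} can raise the background, and the Rydberg blockade limits the total rate. The numbers given here therefore apply to dilute samples and isolated atoms. The method creates and detects Rydberg excitations at a chosen point. Imaging excitations that were prepared beforehand remains open, and driving the shifted transition downward is a natural route to it.

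\end{document}
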